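# Sharp critical velocity for superflow past a wide Gaussian obstacle in uniform and harmonically trapped Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the velocity at which the vortex-free flow past a wide impenetrable Gaussian obstacle loses energetic stability in the two-dimensional Gross–Pitaevskii equation. In the Thomas–Fermi limit we prove that the threshold is sharp. Below it, a vortex-free local minimum of the energy exists, and nearby solutions never shed a vortex. Above it, every stationary state that follows the potential flow has negative-energy modes. The threshold is proportional to $(\xi/\sigma)^{1/3}$, where $\xi$ is the healing length and $\sigma$ the obstacle width, and its prefactor contains no adjustable parameter. We obtain its dependence on the height of the obstacle and on its position in a trap. For a uniform condensate and a height of seven times the chemical potential, the prefactor lies between 0.88 and 1.00 times the sound velocity.

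## 1 INTRODUCTION

A basic question in hydrodynamics is when the steady flow past a body gives way to a wake. In a superfluid the answer is a critical velocity $v_c$, above which the body can create quantized vortices [1].

Atomic Bose–Einstein condensates (BECs) allow $v_c$ to be measured with a moving laser beam [2, 3] and compared with the Gross–Pitaevskii (GP) equation. The theory is well developed for sharp obstacles. A large hard cylinder has $v_c\simeq0.37c_s$, where $c_s$ is the sound velocity [4]. This calculation has been extended to flat-topped barriers of any height [5], and subsonic flows past hard bodies have been constructed rigorously [6].

A laser beam, however, has a soft edge. When its height $V_0$ exceeds the chemical potential $\mu$, the Thomas–Fermi density vanishes at that edge, and so does the local sound velocity. Kwak et al. [7] computed $v_c$ numerically and gave a scaling argument for $V_0=\mu$. Kanjo and Takeuchi [8] analyzed a simplified model of flow along a step. Kokubo and Kasamatsu [9] simulated a trapped BEC and modeled $v_c$ as half the sound velocity at an adjustable distance $\alpha\xi$ from the edge. They found a decrease with $\sigma/\xi$ with exponent $1/3$, and little dependence on the nonlinear coefficient.

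The density near a soft edge is described by a Painlevé transcendent [10, 11]. Anglin [12] proposed that vortices nucleate where the flow along the edge exceeds the Landau velocity of the surface modes; see also [13]. He evaluated that velocity numerically for a flat edge. He also remarked that a Gaussian beam speeds up the flow more than a cylinder does, but left that flow undetermined. The physical picture of the present work is his. On the rigorous side, vortex-free solutions are known in a model of the Painlevé layer at small velocity [14]. We know of no result that reaches the threshold.

In this study, we prove that the local surface criterion gives the exact stability threshold of the GP equation in the Thomas–Fermi limit, and we evaluate it. For an obstacle much wider than $\xi$ and much smaller than the system, the threshold at the obstacle is

$$
\frac{v_c}{c_s}\simeq\frac{2\Theta L^{1/6}}{S(L)}\left(\frac{\mu_0}{\mu}\right)^{1/3}\left(\frac{\xi}{\sigma}\right)^{1/3},\qquad L=\ln\frac{V_0}{\mu_0}. \tag{1}
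$$

Here $\mu_0$ is the local chemical potential, and $\Theta$ is a universal constant for which we prove $0.944<\Theta<1.037$. The speed-up factor $S(L)>2$ is enclosed between two explicit integrals.

Section 2 introduces the model and an approximate steady flow. Section 3 defines the critical velocity, proves the threshold, and derives Eq. (1). Section 4 gives our conclusions.

## 2 FORMULATION

Let $\xi=\hbar/\sqrt{2m\mu}$ and $c_s=\sqrt{\mu/m}$. We measure lengths in units of the system size $R_0$, energies in units of $\mu$, and density in units of $\mu/g$, where $g$ is the coupling constant. The small parameter $\delta$ and the scaled obstacle speed $\lambda$ are defined by

$$
\delta=(\xi/R_0)^{2/3},\qquad v=\lambda\sqrt{2\delta}\,c_s. \tag{2}
$$

In the frame of the obstacle, the GP equation conserves

$$
E=\int \delta^3|\nabla\psi|^2-2\lambda\delta^2\mathbf A\cdot\mathbf j(\psi)-a|\psi|^2+\tfrac12|\psi|^4,\qquad \mathbf j(\psi)=\operatorname{Im}(\bar\psi\nabla\psi). \tag{3}
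$$

Stationary states are the critical points of $E$. With $\tilde\sigma=\sigma/R_0$, we treat two geometries.

- **Uniform BEC.** The domain is a periodic box of side $R_0$, with $\mathbf A=(1,0)$ and $a=1-(V_0/\mu)e^{-2r^2/\tilde\sigma^2}$. The Gaussian is periodized.
- **Trapped BEC.** The domain is the plane, $R_0$ is the Thomas–Fermi radius $R_{\rm TF}$, and the obstacle moves on a circle of radius $r_0<1$. Then $\mathbf A=(-y,x)/r_0$ and $a=1-r^2-(V_0/\mu)e^{-2|\mathbf r-\mathbf r_0|^2/\tilde\sigma^2}$.

We assume that $D=\{a>0\}$ is connected, that the edge $\Gamma=\{a=0\}$ is nonempty, and that $\nabla a\ne0$ on $\Gamma$. This holds for every sufficiently small impenetrable obstacle. We let $\delta\to0$ with $a$ and $\lambda>0$ fixed.

The constants $c$, $C$ and those implied by $\lesssim$ are independent of $\delta$. We write $O(\delta^\infty)$ for a quantity smaller than every power of $\delta$, and $\|\cdot\|_p$ for the $L^p$ norm.

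### 2.1 Potential flow in the inhomogeneous density

For $F\in C^\infty(\bar D)$ with zero mean, the equation $\nabla\cdot(a\nabla\theta)=F$ has a weak solution with $\int_Da|\nabla\theta|^2<\infty$, unique up to a constant. This follows from Hardy's inequality and the Lax–Milgram lemma. By the regularity theorem of Baouendi and Goulaouic [15], such solutions are smooth up to $\Gamma$. Their derivatives are bounded locally in terms of the data and the weighted energy.

The leading velocity potential $\theta_0$ is defined by

$$
\nabla\cdot(a\mathbf u_0)=0,\qquad \mathbf u_0=\nabla\theta_0-\mathbf A. \tag{4}
$$

On $\Gamma$ this equation reads $\mathbf u_0\cdot\nabla a=0$, so the relative velocity $\mathbf u_0$ is tangent to the edge.

We need one correction. Put $a_1=-\lambda^2(|\nabla\theta_0|^2-2\mathbf A\cdot\nabla\theta_0)$ and solve $\nabla\cdot(a\nabla\theta_1)=-\nabla\cdot(a_1\mathbf u_0)$. The right side has zero mean because $\mathbf u_0$ is tangent to $\Gamma$. Extend $\theta_0$ and $\theta_1$ smoothly with compact support, and set

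$$
\theta=\theta_0+\delta\theta_1,\qquad \mathbf u=\nabla\theta-\mathbf A,\qquad b=a-\lambda^2\delta\left(|\nabla\theta|^2-2\mathbf A\cdot\nabla\theta\right).
$$

The substitution $\psi=\Psi e^{i\lambda\theta/\delta}$ gives

$$
E=\int\delta^3|\nabla\Psi|^2+2\lambda\delta^2\mathbf u\cdot\mathbf j(\Psi)-b|\Psi|^2+\tfrac12|\Psi|^4. \tag{5}
$$

Throughout, we write

$$
\ell=\delta+|b|,\qquad \Lambda=|\ln\delta|,\qquad h=\delta\Lambda .
$$

The terms of order $1$ and $\delta$ in $\nabla\cdot(b\mathbf u)$ vanish on $\bar D$, and hence to infinite order at $\Gamma$. Therefore

$$
\nabla\cdot(b\mathbf u)=O(\delta^2)\quad\text{on }\{b\ge-2h\}. \tag{6}
$$

### 2.2 Density profile at the edge

Let $f$ be the Hastings–McLeod solution of $f''=xf+f^3$. We use the following known facts [16]:

- $f>0$ and $f'<0$ everywhere.
- $f\sim\sqrt2\,{\rm Ai}(x)$ as $x\to\infty$, and $f=\sqrt{-x}\,[1+O(|x|^{-3})]$ as $x\to-\infty$. These expansions may be differentiated.
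- Every real solution that tends to zero at $+\infty$, other than $0$ and $\pm f$, either has a pole or changes sign infinitely often as $x\to-\infty$.

Choose a positive function $\gamma$, smooth uniformly in $\delta$, that equals $|\nabla b|^{1/3}$ near $\Gamma$ and is constant far from it. Our approximate amplitude is

$$
\eta=\delta^{1/2}\gamma f(X),\qquad X=-b/(\delta\gamma^2). \tag{7}
$$

For any fixed $C$, $\eta^2$ is comparable to $\ell$ on $\{b\ge-C\delta\}$. The errors in the Bernoulli and continuity equations are

$$
W=-\delta^3\frac{\nabla^2\eta}{\eta}+\eta^2-b,\qquad J=\frac{\nabla\cdot(\eta^2\mathbf u)}{\eta^2}.
$$

Since $|\nabla(b/\gamma^2)|^2=\gamma^2+O(|b|)$, the equation for $f$ gives

$$
|W|\lesssim\delta^2\,\frac{|Xf''|+|f'|}{f}+\delta^3\quad\text{on }\{b\ge-2h\}.
$$

On the same set, Eq. (6) gives

$$
J=\left(1-\frac{2Xf'}{f}\right)\left(\nabla\cdot\mathbf u+2\mathbf u\cdot\nabla\ln\gamma\right)+O\!\left(\delta\frac{|f'|}{f}\right).
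$$

There $X\lesssim\Lambda$, so the asymptotics of $f$ imply

$$
|W|\le\Lambda^C\frac{\delta^3}{\ell},\qquad |J|\le\Lambda^C\frac{\delta^2}{\ell^2},\qquad \frac{|\nabla\eta|}{\eta}\le\frac{\Lambda^C}{\ell}. \tag{8}
$$

On $\{b\le-h\}$, the Airy decay makes $\eta$, $\eta W$ and $\eta J$ of size $O(\delta^\infty)$ in $L^2$ and $L^\infty$.

We will often use the following identity for compactly supported $w$, which is the usual way to factor out a background density [17]:

$$
\delta^3\int\eta^2|\nabla w|^2=\int\delta^3|\nabla(\eta w)|^2+(\eta^2-b-W)|\eta w|^2. \tag{9}
$$

## 3 RESULTS

### 3.1 Method of determining the critical velocity

We call a family of stationary states $\psi_\delta$ *laminar* if it has no zeros in $D$ and its velocity approaches the potential flow:

$$
(\delta/\lambda)\nabla\arg\psi_\delta\to\nabla\theta_0\quad\text{uniformly in }D.
$$

This condition separates the vortex-free flow from stationary states that carry vortices, such as those of Ref. [18]. The critical velocity is the speed up to which laminar local minima of $E$ exist. Local minimality is the property tested by imaginary-time calculations [5, 7].

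Let $\Theta$ be the largest constant such that

$$
4\Theta q\int f^2s\varphi\,dx\le\int \left[f^2\left(s'^2+\varphi'^2+q^2s^2+q^2\varphi^2\right)+2f^4s^2\right]dx \tag{10}
$$

for all $q>0$ and all real $s,\varphi\in C_c^\infty(\mathbb R)$. Thus $2\Theta$ is the Landau velocity of a flat edge in the units of Ref. [12]. Define

$$
\lambda_c=\Theta\,\min_\Gamma\frac{|\nabla a|^{1/3}}{|\mathbf u_0|}. \tag{11}
$$

Our main result has two parts.

**(I)** *If $\lambda<\lambda_c$, then $E$ has a local minimum for every small $\delta$, and these minima form a laminar family. Time-dependent solutions that start sufficiently close to them remain vortex-free for all time, in the sense specified in Sec. 3.3.*

**(II)** *If $\lambda>\lambda_c$, then along every laminar family the number of independent negative directions of the second variation of $E$ tends to infinity. These states are therefore not local minima, even at fixed particle number.*

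In a trap, $\Gamma$ includes the outer rim of the cloud. To isolate the obstacle, one may hold the rim fixed by imposing $\Psi=\eta$ outside a circle that lies in $D$ and encloses the obstacle. Both statements then hold with the minimum in Eq. (11) taken over the edge of the obstacle alone.

### 3.2 Critical velocity of the edge layer

We first show that

$$
0.944<\frac{3}{2^{5/3}}\le\Theta\le\sqrt{\frac{29}{27}}<1.037. \tag{12}
$$

This agrees with the numerical value $\Theta\simeq1.00$ of Ref. [12].

Let $H_n=-\partial_x^2+x+nf^2$, $F_1=f\varphi$ and $F_3=fs$. The right side of Eq. (10) equals

$$
\langle F_1,(H_1+q^2)F_1\rangle+\langle F_3,(H_3+q^2)F_3\rangle .
$$

The equation for $f$ gives $H_1f=0$, $H_3f=2f^3$ and $H_3f'=-f$.

**Lower bound.** A Schrödinger operator $H$ satisfies $H\ge(HF)/F$ as a quadratic form for any positive function $F$. Put $\kappa=-f'/f>0$. The choices $F=fe^{qx/\sqrt2}$ and $F=-f'$ give

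$$
H_1+q^2\ge q^2/2+\sqrt2\,q\kappa,\qquad H_3+q^2\ge q^2+1/\kappa .
$$

By the Cauchy–Schwarz inequality, the product of the two right sides is at least $(q^2/\sqrt2+2^{1/4}q^{1/2})^2$ at every $x$. Hence

$$
2\Theta\ge\min_{q>0}\left(q/\sqrt2+2^{1/4}q^{-1/2}\right)=3\cdot4^{-1/3}.
$$

**Upper bound.** Let $M_0$, $M_1$ and $M_2$ be the integrals of $f^2e^x$, $f'^2e^x$ and $f^4e^x$. Multiply the identities

$$
\tfrac12(f^2)''=f'^2+xf^2+f^4,\qquad \left(f'^2-xf^2-\tfrac12f^4\right)'=-f^2
$$

by $e^x$ and integrate. Eliminating $\int xf^2e^x$ gives $4M_1+M_2=3M_0$.

Now take $q^2=3/4$, $F_1=fe^{x/2}$ and $F_3=(f-4f')e^{x/2}$. These functions decay exponentially and are admissible by approximation. Integration by parts gives

$$
\langle F_1,(H_1+q^2)F_1\rangle=M_0,\qquad\langle F_1,F_3\rangle=3M_0,
$$

$$
\langle F_3,(H_3+q^2)F_3\rangle=17M_0+16M_1+4M_2=29M_0 .
$$

Optimizing the relative amplitude of $F_1$ and $F_3$ yields $\Theta\le\sqrt{29}/(6q)$. This proves Eq. (12).

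**Extension to vector fields.** To pass to a curved edge we must localize Eq. (10). Cutting off the phase $\varphi$ would cause an error as large as the energy itself, so we cut off its gradient instead. This requires an inequality for fields that are not gradients. For $0<\nu\le1$ and compactly supported $s(x,y)$ and $\mathbf Z(x,y)$, we claim

$$
4\Theta\left|\int f^2sZ_y\right|\le(1+C\nu)\int\left[f^2(|\nabla s|^2+|\mathbf Z|^2)+2f^4s^2\right]+\frac{2}{\nu^3}\int f^2|\operatorname{curl}\mathbf Z|^2. \tag{13}
$$

Take the Fourier transform in $y$, with wave number $q$. Apply Eq. (10), which extends to complex functions by taking moduli, at wave number $q_\nu=\sqrt{q^2+\nu^2}$ with $\varphi=\hat Z_y/q_\nu$. Since $\partial_x\hat Z_y=iq\hat Z_x+\widehat{\operatorname{curl}\mathbf Z}$, we have

$$
|\varphi'|^2\le(1+\nu)|\hat Z_x|^2+2\nu^{-3}\big|\widehat{\operatorname{curl}\mathbf Z}\big|^2 .
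$$

The extra term $\nu^2\int f^2s^2$ is absorbed by the bound $\int f^2s^2\lesssim\int (f^2s'^2+2f^4s^2)$. This bound holds because $\int f^2s'^2\ge\int(x+f^2)f^2s^2$, and $2f^2+t(x+f^2)\ge c$ for a small fixed $t>0$. Integration over $q$ gives Eq. (13).

**The curved edge.** For real $s,\varphi\in H^1$ supported in $\{b\ge-2h\}$, set

$$
Q=\int\delta^3\eta^2(|\nabla s|^2+|\nabla\varphi|^2)+2\eta^4s^2 .
$$

We prove that, uniformly in $s$ and $\varphi$,

$$
4\lambda\delta^2\left|\int\eta^2s\,\mathbf u\cdot\nabla\varphi\right|\le\left(\frac{\lambda}{\lambda_c}+o(1)\right)Q. \tag{14}
$$

The coefficient $\eta^2-b-W$ in Eq. (9) is at least $-C\delta$ on $\{b\ge0\}$ and at least $c\ell$ on $\{-2h\le b\le0\}$. Adding a small multiple of Eq. (9) to $2\int\eta^4s^2$ gives

$$
\int\ell\eta^2s^2\lesssim Q. \tag{15}
$$

Fix a large number $K$ and a partition $\sum_{j\ge0}\chi_j^2=1$ with bounded overlap and $|\nabla\chi_j|\lesssim(K\delta)^{-1}$. Let $\chi_0$ be supported in $\{|b|\ge K\delta\}$, and let the other $\chi_j$ be supported in discs of radius $CK\delta$ centered on $\{b=0\}$. By Eq. (15), the weight $\chi_0^2$ contributes at most $CK^{-1/2}Q$ to the left side of Eq. (14).

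In the $j$th disc, let $\gamma_j$ and $\mathbf u_j$ be the values of $\gamma$ and $\mathbf u_0$ at the center. Use Cartesian coordinates in units of $\delta/\gamma_j$, with $x$ along $-\nabla b$. At fixed $K$, uniformly in $j$,

$$
\eta^2=\delta\gamma_j^2f(x)^2[1+o(1)],\qquad \mathbf u=\pm|\mathbf u_j|\mathbf e_y+o(1).
$$

The scaled flow speed is $\lambda|\mathbf u_j|/\gamma_j\le\Theta\lambda/\lambda_c+o(1)$.

Apply Eq. (13) to $\chi_js$ and $\mathbf Z=\chi_j\nabla\varphi$. In the scaled coordinates, $|\operatorname{curl}\mathbf Z|\lesssim|\nabla\varphi|/K$. Then sum over $j$, using Eq. (15) and the identity $\sum_j|\nabla(\chi_js)|^2=|\nabla s|^2+s^2\sum_j|\nabla\chi_j|^2$. The left side of Eq. (14) is at most

$$
\left[\lambda/\lambda_c+C\left(\nu+\nu^{-3}K^{-2}+K^{-1/2}\right)+o(1)\right]Q .
$$

Letting $\delta\to0$, then $K\to\infty$, and then $\nu\to0$ proves Eq. (14).

### 3.3 Stability below the critical velocity

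Let $\lambda<\lambda_c$. Write $\Psi=\eta+z$ with $z=z_1+iz_2$, and define

$$
\|z\|_*^2=\int|\nabla z|^2+(\ell+\ell^{-2})|z|^2 .
$$

This norm controls the $H^1$ norm, and hence $\|z\|_p$ for $2\le p<\infty$. Fix a closed disc $D_0\subset D$. We call $z$ *admissible* if

$$
\|z\|_*\le\delta^{3/4},\qquad\int_{D_0}z_2/\eta=0 .
$$

The second condition only fixes the global phase. If the rim is held fixed, we place $D_0$ in the fixed region, where the condition is automatic.

We will show that, for admissible $z$, the energy difference $\Delta E=E[\eta+z]-E[\eta]$ obeys

$$
\Delta E\ge\Lambda^{-C}\delta^3\|z\|_*^2-\Lambda^C\delta^5. \tag{16}
$$

**Expansion of the energy.** With $P=2\eta z_1+|z|^2$, Eq. (5) gives exactly

$$
\Delta E=2\int\eta(Wz_1-\lambda\delta^2Jz_2)+\mathcal B[z]+\tfrac12\int P^2,
$$

$$
\mathcal B[z]=\int\delta^3|\nabla z|^2+(\eta^2-b)|z|^2+2\lambda\delta^2\mathbf u\cdot\mathbf j(z).
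$$

Choose cutoffs with $\chi_{\rm i}^2+\chi_{\rm o}^2=1$ and gradients $O(1/h)$, such that $\chi_{\rm i}=1$ for $b\ge-h$ and $\chi_{\rm i}=0$ for $b\le-2h$. Put $z^{\rm i}=\chi_{\rm i}z=\eta w$ and $z^{\rm o}=\chi_{\rm o}z$, with $w=w_1+iw_2$. Define

$$
N^2=\delta^3\int\eta^2|\nabla w|^2+\tfrac12\int_{b>-h}P^2,\qquad N_{\rm o}^2=\int\delta^3|\nabla z^{\rm o}|^2+\ell|z^{\rm o}|^2,
$$

and $\mathcal N^2=N^2+N_{\rm o}^2$.

On $\{b\le-h\}$ we have $\delta|\mathbf u|^2=o(|b|)$, so $\mathcal B[z^{\rm o}]\ge N_{\rm o}^2/2$. Applying Eq. (9) to $\mathcal B[z^{\rm i}]$, we obtain

$$
\Delta E\ge N^2+\tfrac12N_{\rm o}^2+2\lambda\delta^2\int\eta^2\mathbf u\cdot\mathbf j(w)+\mathcal R, \tag{17}
$$

where

$$
\mathcal R=\int_{b>-h}WP+\int_{b<-h}W(2\eta z_1+|z^{\rm i}|^2)-2\lambda\delta^2\int\eta Jz_2-\delta^3\int(|\nabla\chi_{\rm i}|^2+|\nabla\chi_{\rm o}|^2)|z|^2 .
$$

**Control of the norm.** Let $n=\delta^{-3/2}N$. On $D_0$, the function $w_2$ has zero mean and $2w_1=P/\eta^2-|w|^2$. The Poincaré and Sobolev inequalities give

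$$
\|w\|_{H^1(D_0)}\lesssim n+\delta^{3/4}\|w\|_{H^1(D_0)} .
$$

The last term can be absorbed. Since $D$ is connected, $\|w\|_{H^1}\lesssim n$ on each fixed compact subset of $D$.

Fix a small $b_0>0$ and integrate along the gradient lines of $b$, starting from $\{b=b_0\}$. Because $\int db/\eta^2\lesssim\Lambda$ along these lines,

$$
\int_{b=t}|w|^2\lesssim\Lambda n^2\qquad(-\delta\le t\le b_0). \tag{18}
$$

Next apply Eq. (9) to $\chi w$, where $\chi=1$ for $b\le-\delta$ and $\chi=0$ for $b\ge0$. Equation (18) bounds both the cutoff term and the strip $\{-\delta<b<0\}$, and we get

$$
\int_{b<0}\ell|z^{\rm i}|^2\lesssim\Lambda N^2. \tag{19}
$$

Since $\ell^{-2}\le\ell/\delta^3$, Eqs. (18) and (19) give $\|z^{\rm i}/\ell\|_2\lesssim\Lambda n$. Together with Eq. (8), this yields

$$
\|z^{\rm i}\|_*\le\Lambda^C\delta^{-3/2}N,\qquad\|z\|_*\le\Lambda^C\delta^{-3/2}\mathcal N. \tag{20}
$$

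**The remainder.** On $\{b>-h\}$ we have $\|1/\ell\|_2\lesssim\delta^{-1/2}$ and $\|\eta/\ell\|_2\lesssim\Lambda^{1/2}$. By Eqs. (8) and (20), the first and third terms of $\mathcal R$ are therefore bounded by $\Lambda^C\delta^{5/2}\mathcal N$. By Eq. (19), the second is $O(\delta^\infty\mathcal N)+o(N^2)$. The fourth is $O(\Lambda^{-2}\mathcal N^2)$, again by Eq. (19), because $\delta^3/h^2\le\Lambda^{-3}\ell$ on its support. Thus

$$
|\mathcal R|\le\Lambda^C\delta^{5/2}\mathcal N+o(\mathcal N^2). \tag{21}
$$

**The current term.** The energy controls the density change $P$ rather than $w_1$, so we need a nonlinear amplitude variable. Fix a small $\tau>0$. Let $T(\varphi)=1-\sqrt{1-\varphi^2}$ for $|\varphi|\le\tau$, and let $T(\varphi)=T(\tau)$ otherwise. Set

$$
\varphi=w_2,\qquad s=w_1+T(w_2).
$$

Then $\mathbf j(w)=2s\nabla\varphi-\nabla G$, where $G=w_1w_2+2\int_0^\varphi T=O(|w|^2)$. After integration by parts, $G$ contributes to the current term at most

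$$
C\delta^2\int|J||z^{\rm i}|^2\le\Lambda^C\delta N^2 .
$$

The remaining part is bounded by Eq. (14), so we must compare $Q$ with $N^2$.

Since $|T'|\le2\tau$, we have $|\nabla s|^2+|\nabla\varphi|^2\le(1+C\tau)|\nabla w|^2$. The part of $\int\eta^4s^2$ in $\{b<-h\}$ is $O(\delta^\infty N^2)$.

On $\{b>-h\}$, we have $P=\eta^2s\,(s+2\sqrt{1-\varphi^2})$ wherever $|w|\le\tau$, and $|P-2\eta^2s|\le|z^{\rm i}|^2$ throughout. Hence

$$
(2-C\tau)\eta^2|s|\le|P|+|z^{\rm i}|^2\mathbf 1_{|w|>\tau}.
$$

We show that the last term has $L^2$ norm $o(N)$.

- Where $b\ge0$, the condition $|w|>\tau$ forces $|z^{\rm i}|\ge c\tau\delta^{1/2}$. The norm on this set is at most $C_\tau\delta^{-2}\|z^{\rm i}\|_{12}^6\lesssim\delta^{7/4}\|z^{\rm i}\|_*$.
- Where $b<0$, take a cutoff $\chi$ equal to $1$ for $b\le0$ and $0$ for $b\ge\delta$. Ladyzhenskaya's inequality gives $\|\chi z^{\rm i}\|_4^2\lesssim\|\chi z^{\rm i}\|_2\|\chi z^{\rm i}\|_{H^1}\lesssim\delta\Lambda\|z^{\rm i}\|_*^2\lesssim\Lambda\delta^{7/4}\|z^{\rm i}\|_*$.

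By Eq. (20), both bounds are at most $\Lambda^C\delta^{1/4}N$. Therefore $Q\le[1+C\tau+o(1)]N^2$.

Choose $\tau$ so that $(1+C\tau)\lambda/\lambda_c<1$. Equations (14), (17) and (21) then give $\Delta E\ge c\mathcal N^2-\Lambda^C\delta^5$. With Eq. (20), this proves Eq. (16).

**Existence of a local minimum.** At fixed $\delta$, the admissible set is weakly compact. The energy is weakly lower semicontinuous, because its quadratic part is a positive form plus a compact one and its quartic part is convex. It therefore has a minimizer on this set.

The minimizer has $\Delta E\le0$, so Eq. (16) gives $\|z\|_*\le\Lambda^C\delta$. The norm constraint is thus inactive. Since $E$ does not depend on the global phase, the minimizer is an unconstrained local minimum. It solves

$$
-\delta^3\nabla^2z-i\lambda\delta^2(2\mathbf u\cdot\nabla+\nabla\cdot\mathbf u)z+(\eta^2-b)z+P(\eta+z)=-\eta(W-i\lambda\delta^2J).
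$$

**The minimum is laminar.** Take any point of $D$ and evaluate $\ell$ there. Rescale the disc of radius $\delta^{3/2}\ell^{-1/2}\le\delta$ about this point to the unit disc. Then $\hat z=z/\ell^{1/2}$ satisfies a cubic elliptic equation with bounded coefficients and a source of size $\Lambda^C\delta^3/\ell^2$.

The bounds on $\|\nabla z\|_2$ and on $\|z\|_p$, with $p$ large, give $\|\hat z\|_{H^1}\lesssim\delta^{9/10}\ell^{-1/2}\le\delta^{2/5}$. Standard $W^{2,p}$ estimates give the same bound in $C^1$ on a smaller disc. At a fixed outer circle one uses the corresponding Dirichlet estimates. Scaling back, we find

$$
|z/\eta|+\delta|\nabla(z/\eta)|\lesssim\delta^{2/5}\quad\text{in }D .
$$

Hence the minima form a laminar family.

**Absence of shedding.** By Eq. (16), $\Delta E\ge\Lambda^{-C}\delta^{9/2}$ when $\|z\|_*=\delta^{3/4}$. Consider a solution of the time-dependent GP equation that is continuous in the energy space. If it is initially admissible with $\Delta E\le\delta^{14/3}$, energy conservation keeps it admissible for all time, up to a global phase.

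Take any point of $D$ and any $\rho\in[\delta^2,\delta]$. Averaging over radii in $[\rho,2\rho]$ gives a circle about this point on which

$$
\max|z|\lesssim\|\nabla z\|_2+\rho^{-2/p}\|z\|_p\lesssim\delta^{2/3}\ll\eta ,
$$

for $p$ large. The phase has no winding on that circle. The length $\delta^2$ is far below the healing length $\delta^{3/2}$, so no vortex resolvable on that scale ever appears in $D$. This completes the proof of (I).

### 3.4 Instability above the critical velocity

Let $\lambda>\lambda_c$ and let $\psi_\delta$ be any laminar family. Choose a point of $\Gamma$ where

$$
k=\lambda|\mathbf u_0|/\gamma_0>\Theta,\qquad\gamma_0=|\nabla a|^{1/3}.
$$

Place the origin at the nearest point of $\{b=0\}$ and measure lengths in units of $\delta/\gamma_0$. Take $x$ along $-\nabla a$ and $y$ along $\mathbf u_0$. Write $\Psi=\delta^{1/2}\gamma_0U_\delta$.

On any fixed compact set and for small $\delta$, Kato's inequality gives $\nabla^2|U_\delta|\ge(|U_\delta|^2+x-C)|U_\delta|$. On unit discs we compare $|U_\delta|$ with a multiple of $(1-r^2)^{-1}$ and obtain $|U_\delta|^2\le C[1+\max(-x,0)]$. A subsequence therefore converges locally in $C^1$ to a solution of

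$$
-\nabla^2U-2ik\,\partial_yU+(x+|U|^2)U=0, \tag{22}
$$

and the limit is bounded for $x\ge0$.

Laminarity means that $\nabla\arg U_\delta\to0$ on a half-plane $x<x_0$. After a constant phase rotation, $U\ge0$ there. Solutions of Eq. (22) are real analytic, so $U$ is real everywhere. The imaginary part of Eq. (22) then gives $\partial_yU=0$.

Thus $U''=xU+U^3$. Boundedness and the inequality $(U^2)''\ge2xU^2$ imply $U\to0$ as $x\to\infty$. By the classification in Sec. 2.2, either $U=0$ or $U=f$.

For each compactly supported perturbation $\zeta$, the scaled second variation converges to

$$
\int|\nabla\zeta|^2+2k\,j_y(\zeta)+(x+U^2)|\zeta|^2+2U^2(\operatorname{Re}\zeta)^2 .
$$

If $U=0$, this is negative for a real bump placed at large negative $x$. If $U=f$, the substitution $\zeta=f(s+i\varphi)$ turns it into

$$
\int f^2(|\nabla s|^2+|\nabla\varphi|^2)+2f^4s^2+4kf^2s\,\partial_y\varphi .
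$$

Since $k>\Theta$, some triple $(q,s_0,\varphi_0)$ violates Eq. (10) with $k$ in place of $\Theta$. The choice $s=s_0(x)\cos qy$ and $\varphi=-\varphi_0(x)\sin qy$ has negative energy per unit length in $y$. A sufficiently long truncation therefore has negative energy.

In both cases, disjoint translates in $y$ give arbitrarily many independent negative directions. Every sequence $\delta\to0$ has such a subsequence, which proves (II).

### 3.5 Dependence on the size and height of the obstacle

Equation (11) holds at any fixed $\tilde\sigma$ allowed by our assumptions. We now let $\tilde\sigma\to0$, after the limit $\delta\to0$. This is the meaning of $\xi\ll\sigma\ll R_0$ in Eq. (1). Put $\mu_0=\mu$ in the uniform case and $\mu_0=\mu(1-r_0^2)$ in the trap, and assume $L=\ln(V_0/\mu_0)>0$.

We first bound the energy of the flow. Let $a_0$ denote $a$ without the obstacle. The field $a_0\mathbf A$ is divergence-free. Modify its stream function within a distance $O(\tilde\sigma)$ of the obstacle so that it is constant near the hole. In the trap the stream function is proportional to $a_0^2$, and near the rim we replace $a_0^2$ by $a^2$, which is an exponentially small change.

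The resulting divergence-free field $\mathbf Y$ vanishes on $\Gamma$ and satisfies $\int_D|a\mathbf A-\mathbf Y|^2/a\lesssim\tilde\sigma^2$. Equation (4) gives $\int_Da|\nabla\theta_0|^2=\int_D(a\mathbf A-\mathbf Y)\cdot\nabla\theta_0$, and hence

$$
\int_Da|\nabla\theta_0|^2\lesssim\tilde\sigma^2 .
$$

Now rescale lengths and $\theta_0$ by $\tilde\sigma$ about the obstacle center. The weighted energy stays bounded, $\mathbf A$ tends to a unit vector, and $a$ converges smoothly to $(\mu_0/\mu)(1-e^{L-2r^2})$. By the local estimates of Sec. 2.1, subsequences of $\nabla\theta_0$ converge, uniformly up to the edge, to the gradient of a finite-energy solution of the limiting problem.

That solution is unique up to a constant. Indeed, the difference of two solutions can be approximated in energy by compactly supported functions plus constants, so its energy vanishes.

The limiting edge has radius $R=\sqrt{L/2}$. Put $\rho=\ln(r/R)$, and let $\phi$ be the angle from the direction of motion. The potential of $\mathbf u_0$ is $-RH(\rho)\cos\phi$, where

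$$
(\bar aH')'=\bar aH,\qquad\bar a=1-\exp[-L(e^{2\rho}-1)]. \tag{23}
$$

Here $H$ is the solution that is regular at $\rho=0$ and satisfies $H=e^\rho+O(e^{-\rho})$ at infinity. On the edge $|\mathbf u_0|=H(0)|\sin\phi|$. The instability therefore starts at the two lateral points, and the speed-up factor is

$$
S(L)=H(0).
$$

In the original units, $\tilde\sigma|\nabla a|\to2\sqrt{2L}\,\mu_0/\mu$ on the edge. Inserting these limits into Eqs. (11) and (2) proves Eq. (1).

The factor $S$ can be bounded without solving Eq. (23). That equation implies

$$
\left[\bar a(H+H')e^{-\rho}\right]'=\bar a'He^{-\rho},\qquad\text{so}\qquad\int_0^\infty\bar a'He^{-\rho}\,d\rho=2 .
$$

It also implies $H'(0)=0$, $H'\ge0$ and $H''\le H$. Hence $S\le H\le S\cosh\rho$. With $t=L(e^{2\rho}-1)$, we obtain

$$
\frac{4}{1+I_1(L)}\le S(L)\le\frac{2}{I_{1/2}(L)},\qquad I_p(L)=\int_0^\infty\frac{e^{-t}\,dt}{(1+t/L)^p}. \tag{24}
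$$

In particular $S>2$, and $S=2+1/L+O(L^{-2})$ for a high barrier.

The integrals are $I_1=Le^LE_1(L)$ and $I_{1/2}=\sqrt{\pi L}\,e^L\operatorname{erfc}\sqrt L$. For a uniform BEC with $V_0=7\mu$, the height used in Ref. [9], they give $2.32<S<2.39$. Together with Eq. (12), this yields the limiting bounds

$$
0.88<\frac{v_c}{c_s}\left(\frac{\sigma}{\xi}\right)^{1/3}<1.00. \tag{25}
$$

Two comments relate this result to the earlier simulations.

1. The edge layer has thickness of order $\xi^{2/3}\sigma^{1/3}\gg\xi$. For wide obstacles, the rule of Ref. [9] therefore samples the profile (7) at $X=0$, whatever the value of $\alpha$. It gives $v_c/c_s\simeq\frac12f(0)(\xi|\nabla V|/\mu)^{1/3}$, where $|\nabla V|$ is the slope of the potential at the edge and $f(0)\simeq0.52$. This explains why that rule produces the exponent $1/3$. The exact coefficient is $\sqrt2\,\Theta/S$, which is more than twice as large for $V_0=7\mu$.

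2. Equation (1) is asymptotic, and we have not bounded its corrections at finite $\sigma/\xi$. For $V_0=3\mu$ and $\sigma=20\xi$ it gives $v_c/c_s$ between 0.27 and 0.32. This is compatible with the vortex emission shown at $0.30c_s$ in Ref. [7]. For $V_0=7\mu$, $\sigma=10\xi$ and $r_0=0.6$ it gives about 0.4. This exceeds the values that Ref. [9] extracted from straight transits through small clouds.

### 3.6 Dependence on the trap and the nonlinear coefficient

In a trap, $\xi/R_{\rm TF}=\hbar\omega/2\mu$, where $\omega$ is the trap frequency. At fixed $\sigma/\xi$, $V_0/\mu$ and $r_0$, the nonlinear coefficient enters the threshold (11) for the obstacle only through $\tilde\sigma=(\sigma/\xi)(\hbar\omega/2\mu)$. This dependence disappears in Eq. (1), in agreement with the insensitivity reported in Ref. [9].

The position of the obstacle enters through $L$ and the factor $(1-r_0^2)^{1/3}$. The background sound velocity would instead give the factor $(1-r_0^2)^{1/2}$.

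If the rim is free, it has a threshold of its own. As $\tilde\sigma\to0$, the energy bound of Sec. 3.5 and local regularity give $\mathbf u_0\to-\mathbf A$ on the rim, where $|\nabla a|\to2$. Equation (11) then gives the critical rotation frequency

$$
\Omega_c\simeq\Theta\,\omega\,(\hbar\omega/\mu)^{1/3}. \tag{26}
$$

This proves the two-dimensional version of the rotating-trap formula of Ref. [12].

For a small obstacle the rim threshold is reached first, and it limits the stability of the cloud as a whole. Equation (1) is then the sharp threshold with the rim held fixed. With a free rim, it is a speed above which every laminar state has negative modes at the obstacle itself. In the uniform BEC there is no rim, and Eq. (1) is the threshold of the whole system.

## 4 Conclusion

We proved that laminar flow past a wide impenetrable obstacle is a local energy minimum below the velocity (11) and is energetically unstable above it. For a Gaussian obstacle, this turns the empirical $1/3$ law into the parameter-free formula (1), whose two constants are bounded by Eqs. (12) and (24). At fixed $V_0/\mu$, the critical velocity tends to zero with increasing width and does not saturate at the hard-cylinder value.

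Two questions remain open. First, above the threshold we have established negative-energy modes, but not the rate at which a dissipationless condensate converts them into vortices. That rate matters for a finite straight transit through a trap, which our stationary analysis does not cover.

Second, the case $V_0=\mu$ lies outside our assumptions. For small $L$, Eq. (23) suggests $S\propto L^{1/\sqrt2-1}$. Extrapolating Eq. (1) to $L\sim\xi/\sigma$, where the hole shrinks to the thickness of its edge layer, would give $v_c\propto\sigma^{-(3-\sqrt2)/2}\simeq\sigma^{-0.79}$. This is only a conjecture. It is close to the exponent $0.78(9)$ fitted to the experiment [3] in Ref. [7], but differs from the value $1/2$ proposed there.
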